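\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Growth of the negative spectrum in the Truncated Wigner approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Truncated Wigner Approximation replaces the density matrix by an operator $\hat R(t)$ that is known to lose positivity. We determine how fast the total weight of its negative eigenvalues grows. For a confining polynomial Hamiltonian of one mode, the growth is linear in time in a single non-isochronous well, and is $e^{\lambda t/2+o(t)}$ in the presence of a saddle with exponent $\lambda$. Homoclinic chaos also forces exponential growth. For any number of modes, the negative eigenvalues acquire exactly half of the purity lost in the weak long-time limit. The results cover pure and mixed states. We obtain the exact asymptotic slope for Kerr evolution, and the exact initial rate for coherent states.
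\end{abstract}

\maketitle

\section{Introduction}

The Truncated Wigner Approximation (TWA) transports the Wigner function $W$ of a state $\hat\rho$ along the classical flow $\Phi_t$,
\begin{equation}
W_t=W\circ\Phi_t^{-1}.  \label{twa}
\end{equation}
It is exact for quadratic Hamiltonians and is a standard tool for nonlinear ones \cite{polk}. Every TWA average is a trace against the operator $\hat R(t)$ whose Weyl symbol is $W_t$.

It has long been known that $\hat R(t)$ need not be a state \cite{muga}. Habib \textit{et al.} \cite{habib} deduced this for Gaussian pure states from Hudson's theorem. On numerical evidence they proposed to classify dynamical systems by the size of the violation. Bracken and Wood \cite{bw1,bw2} followed the eigenvalues numerically for Kerr-type oscillators. They found the sum of the negative eigenvalues hard to compute, and studied the sum of their squares instead. Dias and Prata \cite{dp} proved that only affine symplectic or antisymplectic changes of variables preserve the set of Wigner functions. Klimov, Sainz and Romero \cite{ksr} wrote the TWA generator in a Lindblad form with indefinite metric. They concluded that positivity of a pure state is lost at $t=0^+$, and estimated the lowest eigenvalue to first order in $t$.

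These results are qualitative, numerical, or restricted to short times. Here we prove growth laws for the whole negative spectrum, with matching upper and lower bounds for autonomous systems of one mode. We also find the limit of the sum of squares studied in \cite{bw2}. For coherent states we replace the exponentially small short-time bounds of \cite{ksr} by exact rates.

The method rests on the known relation between the trace norm of a Weyl operator and the Fourier transform of its localized symbol \cite{gh,toft,ls,mv}. Lemmas \ref{L1} and \ref{L2} are simple forms of that relation. Estimating Fourier norms by oscillatory integrals is the usual approach to Beurling--Helson theorems \cite{bh,leb}. A contrast between linear and exponential growth is familiar for the root-mean-square gradient of a Liouville density \cite{pb,gb}. The gradient alone does not force negativity: for the inverted oscillator it grows exponentially while $\hat R(t)$ stays positive.

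\section{Negative spectrum of the Liouvillian evolution}

\subsection{General considerations}

We consider $n$ modes with $\alpha=(q+ip)/\sqrt2\in\mathbb C^n$, $\hbar=1$ and $d\mu=d^{2n}\alpha/\pi^n$. The operator with Weyl symbol $u$ is
\begin{equation*}
\Op(u)=\int u(\alpha)\,\hat w(\alpha)\,d\mu ,\qquad \hat w(\alpha)=2^n\hat D(\alpha)(-1)^{\hat a^\dagger\hat a}\hat D^\dagger(\alpha).
\end{equation*}
Its Hilbert--Schmidt norm is given by $\|\Op(u)\|_2^2=\int|u|^2d\mu$, and the vacuum has the symbol $G(\alpha)=2^ne^{-2|\alpha|^2}$. Between the unnormalized coherent states $|\gamma)=e^{\gamma\hat a^\dagger}|0\rangle$ one has
\begin{equation}
(\beta|\Op(u)|\gamma)=\int u(\alpha)G(\alpha)\,e^{2\alpha^*\gamma+2\alpha\beta^*-\beta^*\gamma}\,d\mu(\alpha).  \label{barg}
\end{equation}

The flow is defined by $i\dot\alpha=\partial H/\partial\alpha^*$, where $H$ is the symbol of the Hamiltonian. The Wigner function of a state is always bounded and continuous. Throughout, a \textit{state} is a density matrix whose Wigner function is also integrable. A \textit{Schwartz state} is one with $W$ in the Schwartz class. This includes all Gaussian states and all finite superpositions of Fock or coherent states.

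The operator $\hat R(t)=\Op(W_t)$ is self-adjoint, with $\Tr\hat R^2(t)=P=\Tr\hat\rho^2$. We split it into positive and negative parts, $\hat R=\hat R_+-\hat R_-$, and define the \textit{negativity}
\begin{equation*}
\NN(t)=\Tr\hat R_-(t)\in[0,\infty].
\end{equation*}
When $\hat R(t)$ is of trace class, its trace norm is $\|\hat R(t)\|_1=1+2\NN(t)$. The positive constants $c,C$ below may depend on the state and on $H$, but not on $t$.

Lower bounds on $\NN$ come from testing $W_t$ against a measure with a small Fourier transform $\tilde\nu(\xi)=\int e^{-i\xi\cdot(q,p)}d\nu$.

\begin{lemma}\label{L1}
For every state and every finite complex measure $\nu$,
\begin{equation}
\Big|\int W_t\,G\,d\nu\Big|\le 4^n\,\big(1+2\NN(t)\big)\sup_\xi|\tilde\nu(\xi)|.  \label{test}
\end{equation}
\end{lemma}

Upper bounds come from the norms $|u|_j=\sum_{i\le j}\|(1+|\alpha|^2)\nabla^iu\|_{L^2}$.

\begin{lemma}\label{L2}
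For $n=1$ and every $\Lambda\ge2$,
\begin{equation}
\|\Op(u)\|_1\le C\min\big\{\Lambda|u|_0,\ \sqrt{\log\Lambda}\,|u|_1\big\}+C|u|_2/\Lambda .  \label{up}
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix A.

\subsection{Growth laws for $\hat R(t)$}

\begin{theorem}\label{T1}
Let $n=1$, and let $H(q,p)$ be a real polynomial that tends to $+\infty$ at infinity and has only nondegenerate critical points.

(a) Suppose that $H$ has no saddle and that the frequency $\omega$ of its orbits is not constant. Then
\begin{equation*}
\liminf_{t\to\infty}\NN(t)/t>0
\end{equation*}
for every state whose Wigner function is not invariant under the flow. For every Schwartz state, $\NN(t)\le C(1+t)$.

(b) Suppose that $H$ has saddles, and let $\lambda$ be the largest of their Lyapunov exponents. Then
\begin{equation*}
\NN(t)\le e^{\lambda t/2+o(t)}
\end{equation*}
for every Schwartz state. For every state whose Wigner function is not constant on the stable manifold of a saddle with exponent $\lambda$,
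\begin{equation*}
\NN(t)\ge c\,e^{\lambda t/2}\qquad\text{for all large }t.
\end{equation*}
\end{theorem}

In the remaining case, with no saddle and constant $\omega$, the operator $\hat R(t)$ is periodic in time. The exponential lower bound is local in phase-space, and so it extends to chaotic dynamics.

\begin{theorem}\label{T2}
Consider one periodically driven or kicked mode. Let $T$ be a multiple of the period, and let $\Phi_T$ be real-analytic. Suppose that $\Phi_T$ has a fixed point with multipliers $e^{\pm\lambda T}$, $\lambda>0$, which has a homoclinic point. Then every Gaussian state, pure or mixed, satisfies $\NN(jT)\ge c\,e^{\lambda jT/2}$ for all large integers $j$.
\end{theorem}

The sum of squares of the negative eigenvalues obeys an exact law, whatever the nature of the dynamics.

\begin{theorem}\label{T3}
Let $n$ be arbitrary, and let $H$ be smooth, independent of time, and tend to $+\infty$ at infinity. Suppose that $W_{t_j}\to W_\infty$ weakly in $L^2$. Put $\hat R_\infty=\Op(W_\infty)$ and $P_\infty=\Tr\hat R_\infty^2$. Then
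\begin{equation}
\lim_{j\to\infty}\Tr\hat R_-^2(t_j)=\Tr(\hat R_\infty)_-^2+\tfrac12\,(P-P_\infty).  \label{half}
\end{equation}
\end{theorem}

The lower bounds are proved in Appendix B, the upper bounds in Appendix C, and Theorem \ref{T3} in Appendix D. Several observations complete the picture.

\begin{description}
\item[1.] The TWA assigns the ``probability'' $-\NN(t)$ to the projector on the negative subspace. Also, in any signed Kraus representation of the kind introduced in \cite{ksr},
\begin{equation*}
\hat R(t)=\sum_j\big(\hat K_{+j}\hat\rho\hat K_{+j}^\dagger-\hat K_{-j}\hat\rho\hat K_{-j}^\dagger\big),
\end{equation*}
taking the trace over that subspace gives $\sum_j\Tr\hat K_{-j}\hat\rho\hat K_{-j}^\dagger\ge\NN(t)$. The negative Kraus terms therefore obey the same lower bounds.

\item[2.] At a fixed time the negativity is unbounded over states. Let $n$ be arbitrary and let $\Phi_t$ be smooth and not affine. Then cat states $|\beta\rangle+|-\beta\rangle$, with $\beta\to\infty$ along a suitable ray, have $\NN(t)\ge c_t|\beta|^{1/2}$ (Appendix B). Positive maps on the trace class are bounded. Hence the TWA map is not even a difference of two positive maps.

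\item[3.] Every sequence of times has a subsequence to which Theorem \ref{T3} applies. In both cases of Theorem \ref{T1} no subsequence is needed, and $W_\infty$ is the average of $W$ over each closed orbit. Indeed, $\omega$ is analytic and non-constant on each annulus of closed orbits. In case (b) this is because each annulus borders a separatrix, where $\omega\to0$. The Riemann--Lebesgue lemma then removes all nonzero harmonics in the angle.
\end{description}

For coherent states the initial rate is given by a finite matrix (Appendix E).

\begin{proposition}\label{P1}
Let $n=1$, let $H$ be a real polynomial, and let $\hat\rho=|\alpha_0\rangle\langle\alpha_0|$. Define
\begin{equation}
e^{\partial_\alpha\partial_{\alpha^*}/4}H(\alpha_0+\alpha)=\sum_{j,k}h_{jk}\,\alpha^{*j}\alpha^k,\qquad
M_{jk}=i(k-j)\,2^{1-j-k}\sqrt{j!\,k!}\;h_{jk},  \label{M}
\end{equation}
where $M$ has indices $j,k\ge1$. The first-order operator $\hat\rho+t\,\Op(\partial_tW_t|_{t=0})$ has negativity $t\,\Tr M_-+O(t^2)$ as $t\to0^+$. For the Hamiltonians of Theorem \ref{T1}, also $\NN(t)=t\,\Tr M_-+O(t^2)$.
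\end{proposition}

\section{Examples}

\subsection{Kerr evolution}

We take $H=2|\alpha|^4$, normalized as in \cite{ksr}, so that $\Phi_t(\alpha)=\alpha e^{-4i|\alpha|^2t}$. Adding $|\alpha|^2$ to $H$ makes the minimum nondegenerate and only conjugates $\hat R(t)$ by a phase rotation. Thus Theorem \ref{T1}(a) and Proposition \ref{P1} apply. The asymptotic slope can be found exactly (Appendix E).

\begin{theorem}\label{T4}
For a Schwartz state write $W=\sum_mw_m(|\alpha|^2)e^{im\arg\alpha}$, and put
\begin{equation*}
g(v,y,\vartheta)=\sum_{m\ge1}\frac{i^m}{m}\,\mathrm{Im}\Big[w_m(v/m^2)\,e^{i(m\vartheta-y/m)}\Big].
\end{equation*}
Let $\langle\cdot\rangle$ denote the mean over $\vartheta\in[0,2\pi]$ and $y\in\mathbb R$. Under Kerr evolution,
\begin{equation}
\lim_{t\to\infty}\frac{\NN(t)}{t}=\mathcal C=2\int_0^\infty\langle|g|\rangle\,dv .  \label{slope}
\end{equation}
\end{theorem}

Here $\hat R_\infty$ is the diagonal part of $\hat\rho$ in the Fock basis, so (\ref{half}) becomes
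\begin{equation*}
\lim_{t\to\infty}\Tr\hat R_-^2(t)=\tfrac12\sum_{j\ne k}|\rho_{jk}|^2 .
\end{equation*}

\begin{description}
\item[a)] Suppose that the only coherence of $\hat\rho$ is $\rho_{01}$, as for a superposition of $|0\rangle$ and $|1\rangle$. Then $w_1(s)=4\rho_{01}\sqrt s\,e^{-2s}$ and $\langle|g|\rangle=2|w_1(v)|/\pi$, which gives
\begin{equation*}
\mathcal C=\sqrt{8/\pi}\;|\rho_{01}| .
\end{equation*}

\item[b)] A non-stationary mixed state can stay positive for a long time, so the lower bound of Theorem \ref{T1}(a) can only be asymptotic. Take
\begin{equation*}
\hat\rho=(1-x)x^{\hat a^\dagger\hat a}+\epsilon\big(|0\rangle\langle1|+|1\rangle\langle0|\big).
\end{equation*}
By Eq.~(\ref{exact}) below, $\hat R(t)$ is tridiagonal, with a constant diagonal and
\begin{equation*}
|R_{k,k+1}(t)|=\epsilon\sqrt{k+1}\;t^k(1+t^2)^{-1-k/2}.
\end{equation*}
Given $T$, choose $T/\sqrt{1+T^2}<x<1$ and then $\epsilon>0$ small. The matrix is diagonally dominant, hence positive, for $0\le t\le T$.

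\item[c)] For a coherent state the only nonzero entries of $M$ are $M_{12}=M_{21}^*=i\sqrt2\,\alpha_0^*$. Hence
\begin{equation*}
\NN(t)=\sqrt2\,|\alpha_0|\,t+O(t^2).
\end{equation*}
The trial vectors of \cite{ksr} give only the rate $|\alpha_0|^3e^{-|\alpha_0|^2}/\sqrt{2e}$ for large $|\alpha_0|$. At long times,
\begin{equation*}
\Tr\hat R_-^2(t)\to\tfrac12\big[1-e^{-2|\alpha_0|^2}I_0(2|\alpha_0|^2)\big],
\end{equation*}
where $I_m$ is the modified Bessel function. Appendix E also shows that $c|\alpha_0|^2\le\mathcal C\le C|\alpha_0|^2$ for $|\alpha_0|\ge1$, with absolute constants. Each classical revolution thus eventually adds a negativity of order one, however large the amplitude.
\end{description}

\subsection{Second harmonic generation}

The symbol $H=\alpha^{*2}\alpha+\alpha^*\alpha^2$ is not confining, and its trajectories can escape in finite time. We therefore consider only the first-order operator, as in \cite{ksr}. For every $\alpha_0$ the only nonzero entries of $M$ are $M_{12}=M_{21}^*=i/(2\sqrt2)$, so the negativity is
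\begin{equation*}
\frac{t}{2\sqrt2}+O(t^2).
\end{equation*}
This agrees with the vacuum value in \cite{ksr}. For large amplitudes it replaces a bound proportional to $|\alpha_0|^2e^{-|\alpha_0|^2}$.

\subsection{Anharmonic potentials}

Let $H=p^2/2+V(q)$, where $V$ is a confining polynomial of degree at least four with nondegenerate critical points. The period tends to zero at high energy, so $\omega$ is not constant.

No level curve of $H$ shares an arc with an ellipse. Otherwise the equation of the ellipse would divide $H-E$, and comparing the coefficients of $p^2$ would make $V$ quadratic. Hence a Gaussian Wigner function is never invariant, and is never constant on a stable manifold. For \textit{every} Gaussian state and large $t$, Theorem \ref{T1} gives
\begin{equation*}
ct\le\NN(t)\le Ct\quad\text{(one well)},\qquad
\NN(t)=e^{\lambda t/2+o(t)}\quad\text{(several wells)}.
\end{equation*}
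Here $\lambda$ is the largest value of $\sqrt{-V''}$ at a local maximum of $V$.

To conclude, the loss of positivity found at short times in \cite{ksr} does not saturate in non-isochronous confined motion of one mode. Its growth reflects the classical phase portrait:

a) shear between closed orbits produces a linear law;

b) a saddle produces an exponential law, with half of its Lyapunov exponent.

In both cases the negative eigenvalues take up half of the non-stationary purity. For chaotic systems we have only a lower bound on the exponent, and we have not treated the growth of $\NN(t)$ for several modes. The results concern $\hat R(t)$ as a whole, and do not prevent the TWA from describing low-order moments accurately.

\appendix

\section{}

This Appendix proves Lemmas \ref{L1} and \ref{L2}. For $\hat A=\Op(u)$, Eq.~(\ref{barg}) gives
\begin{equation}
\langle-\beta|\hat A|\beta\rangle=\int uG\,e^{4i\,\mathrm{Im}(\alpha^*\beta)}\,d\mu(\alpha).  \label{FT}
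\end{equation}
This is the Fourier transform of $uG$.

Take $u=W_t$ and put $Q_\pm(\beta)=\langle\beta|\hat R_\pm|\beta\rangle$. Then $\int Q_-d\mu=\NN$. The difference $Q_+-Q_-$ is the convolution of $W_t$ with $G$, so it has integral one. The Cauchy--Schwarz inequality gives
\begin{equation*}
2|\langle-\beta|\hat R_\pm|\beta\rangle|\le Q_\pm(\beta)+Q_\pm(-\beta),
\end{equation*}
and therefore $\int|\langle-\beta|\hat R|\beta\rangle|\,d\mu\le1+2\NN$. If $\NN$ is finite, Fourier inversion gives at every point
\begin{equation*}
W_tG=4^n\int\langle-\beta|\hat R|\beta\rangle\,e^{-4i\,\mathrm{Im}(\alpha^*\beta)}\,d\mu(\beta).
\end{equation*}
Integrating against $\nu$ yields (\ref{test}).

For Lemma \ref{L2}, insert the coherent-state resolution of the identity on both sides of $\hat A$:
\begin{equation*}
\|\hat A\|_1\le4\iint|\langle\gamma-\beta|\hat A|\gamma+\beta\rangle|\,d\mu(\beta)\,d\mu(\gamma).
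\end{equation*}
By (\ref{FT}) and displacement covariance, the inner integral is a constant times the $L^1$ norm of the Fourier transform of $U_\gamma=u\,G(\cdot-\gamma)$. Split that integral at $|\xi|=\Lambda$ and apply the Cauchy--Schwarz inequality. The low frequencies contribute at most $C\Lambda\|U_\gamma\|_{L^2}$, and also at most $C\sqrt{\log\Lambda}\,\|U_\gamma\|_{H^1}$. The high frequencies contribute at most $C\|U_\gamma\|_{H^2}/\Lambda$. Finally, $(1+|\gamma|^2)^{-1}$ is square integrable, so a second application of Cauchy--Schwarz gives $\int\|U_\gamma\|_{H^j}d\mu(\gamma)\le C|u|_j$. This proves (\ref{up}).

\section{}

This Appendix contains the lower bounds. We use two standard estimates (\cite{stein}, Chap.~VIII).

(S1) Let the Hessian of a smooth real function $\varphi$ have rank at least $r$ at a point. If $\chi$ is smooth and supported close enough to that point, the Fourier transform of $\chi e^{i\tau\varphi}$ is bounded by $C|\tau|^{-r/2}$, uniformly in $\xi$.

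(S2) A smooth compactly supported density on a plane arc of nonvanishing curvature has a Fourier transform bounded by $C(1+|\xi|)^{-1/2}$. The constant is uniform over compact smooth families of arcs and densities.

We also use the convergent normal forms for one degree of freedom \cite{moser,sm}. Near a nondegenerate minimum of an analytic $H$ there is an analytic coordinate $\zeta\in\mathbb C$ in which
\begin{equation}
\Phi_t(\zeta)=\zeta\,e^{-it\omega(|\zeta|^2)} .  \label{ell}
\end{equation}
Near a saddle there are analytic coordinates $(x,y)$ in which
\begin{equation}
\Phi_t(x,y)=\big(xe^{t\Omega(xy)},\,ye^{-t\Omega(xy)}\big),\qquad\Omega(0)=\lambda,  \label{hyp}
\end{equation}
as long as the orbit stays in the chart. For an analytic area-preserving map $\Phi_T$, Eq.~(\ref{hyp}) holds with $t\in T\mathbb Z$.

\textit{Single well.} Without saddles, $H$ has exactly one critical point, because the plane has Euler characteristic one. The rest of the plane carries analytic action-angle variables $(I,\theta)$, and $\omega$ is analytic.

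Since $\omega$ is not constant, (\ref{ell}) shows that near the minimum $\omega=\omega_0+bQ^j+\dots$, where $b\neq0$, $j\ge1$ and $Q$ is a positive definite quadratic form. The Hessian determinant of $Q^j$ does not vanish identically. By analyticity, the Hessian of $\omega$ with respect to $(q,p)$ has rank two on a dense open set. On that set $\omega'(I)\ne0$, since otherwise the rank would be at most one.

Let $w_l(I)$ be the Fourier coefficients of $W$ in $\theta$. If $W$ is not invariant, then $w_m\not\equiv0$ for some $m\ne0$. Choose a point $(I_0,\theta_0)$ of the above set with $w_m(I_0)\ne0$. Take nonzero smooth functions $A(I),B(\theta)\ge0$ with small supports around it, and put
\begin{equation*}
d\nu=G^{-1}A(I)B(\theta)\,e^{-im\theta+imt\omega(I)}\,dI\,d\theta .
\end{equation*}
By (S1), $\sup|\tilde\nu|\le C/t$. On the other hand, $W_t(I,\theta)=W(I,\theta-t\omega(I))$, so
\begin{equation*}
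\int W_tG\,d\nu=\sum_l\int B\,e^{i(l-m)\theta}d\theta\int A\,w_l\,e^{i(m-l)t\omega}dI .
\end{equation*}
The series converges uniformly in $t$, because $B$ is smooth and $W$ is bounded. Each term with $l\ne m$ tends to zero by the Riemann--Lebesgue lemma. The term $l=m$ is independent of $t$, and is nonzero if the support of $A$ is small. Lemma \ref{L1} gives $1+2\NN(t)\ge ct$ for large $t$.

\textit{Saddle.} Suppose that the unstable manifold is not contained in a straight line, and that $W$ is not constant on the stable manifold. Let $\psi(x,y)$ be the phase-space point with coordinates (\ref{hyp}). After a fixed shift of the initial time, there is a point $(0,\eta)$ of the chart with
\begin{equation*}
\Delta=W(\psi(0,\eta))-W(\psi(0,0))\ne0 .
\end{equation*}
By analyticity, the arc $x\mapsto\psi(x,0)$ has nonvanishing curvature on some compact interval $J$ in the chart. The same holds for the arcs $x\mapsto\psi(x,s)$ with $s$ small. Take a smooth $\chi$ supported in $J$ with $\int\chi=1$. Let $\nu_s$ be the image of the measure $\chi(x)\,dx/G(\psi(x,s))$ on the arc with parameter $s$.

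By (S2), $|\tilde\nu_s(\xi)|\le C(1+|\xi|)^{-1/2}$. Differentiating in $s$ produces integrals of the same type, with at most one extra factor of $\xi$. Thus $|\partial_s\tilde\nu_s(\xi)|\le C(1+|\xi|)^{1/2}$, and
\begin{equation}
|\tilde\nu_s-\tilde\nu_0|\le C\min\big\{(1+|\xi|)^{-1/2},\,|s|(1+|\xi|)^{1/2}\big\}\le C|s|^{1/2}.  \label{arcs}
\end{equation}
Now set $s=\eta e^{-\lambda t}$. Then $t[\Omega(xs)-\lambda]\to0$, so (\ref{hyp}) gives, uniformly for $x\in J$,
\begin{equation*}
\Phi_{-t}(x,s)\to(0,\eta),\qquad\Phi_{-t}(x,0)\to(0,0).
\end{equation*}
Hence $\int W_tG\,d(\nu_s-\nu_0)\to\Delta$. Lemma \ref{L1} and (\ref{arcs}) give $1+2\NN(t)\ge ce^{\lambda t/2}$ for large $t$.

It remains to check the two suppositions. In Theorem \ref{T1}(b), a straight unstable manifold would make the polynomial $H$ constant on a whole line, which contradicts $H\to\infty$. The condition on $W$ is assumed there.

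In Theorem \ref{T2}, the forward iterates of the homoclinic point lie on the unstable manifold and approach the fixed point along the stable direction. So that manifold is not contained in a line. Likewise, the backward iterates lie on the stable manifold and approach the fixed point along the unstable direction. So the stable manifold is not contained in an ellipse, and no Gaussian is constant on it.

\textit{Cat states.} Put $\beta=\tau\beta_0$ and $\ell(\alpha)=4\,\mathrm{Im}(\alpha^*\beta_0)$. The normalized cat state has
\begin{equation*}
W=\frac{G(\alpha-\beta)+G(\alpha+\beta)+2G(\alpha)\cos\tau\ell(\alpha)}{2+2e^{-2|\beta|^2}} .
\end{equation*}
Every real linear function is of the form $\ell$. If $\Phi_t$ is not affine, we can therefore choose $\beta_0$ so that $\varphi=\ell\circ\Phi_t^{-1}$ has a nonzero Hessian at some point. Take a nonzero smooth $\chi\ge0$ supported near that point, and put $d\nu=G^{-1}\chi e^{-i\tau\varphi}d\mu$. By (S1), $\sup|\tilde\nu|\le C\tau^{-1/2}$. By the Riemann--Lebesgue lemma,
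\begin{equation*}
\int W_tG\,d\nu\to\tfrac12\int\chi\;G\circ\Phi_t^{-1}\,d\mu>0\qquad(\tau\to\infty).
\end{equation*}
Lemma \ref{L1} gives the bound in Observation 2.

\section{}

This Appendix contains the upper bounds of Theorem \ref{T1}. We write $u_t=u\circ\Phi_{-t}$ for any function $u$.

Let $X$ be the Hamiltonian vector field, and put $Y=\nabla H/|\nabla H|^2$ away from the critical points. Since $XH=0$ and $YH=1$, we have $[X,Y]=fX$, where $f$ is a rational function with $|f|\le C|\nabla^2H|/|\nabla H|^2$. Then
\begin{equation}
Xu_t=(Xu)_t,\qquad Yu_t=(Yu)_t+b_t\,(Xu)_t,\qquad b_t=\int_0^tf_s\,ds .  \label{frame}
\end{equation}
Indeed, both sides of the second identity solve $(\partial_t+X)v=f\,(Xu)_t$ with the same initial value. The gradient is recovered from
\begin{equation}
\nabla u=(Xu)\,X/|X|^2+(Yu)\,\nabla H .  \label{grad}
\end{equation}
Applying (\ref{frame}) to $f$ gives
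\begin{equation*}
Xb_t=\int_0^t(Xf)_s\,ds,\qquad Yb_t=\int_0^t\big[(Yf)_s+b_s(Xf)_s\big]ds .
\end{equation*}
Along a closed orbit, therefore, first derivatives of $u_t$ grow at most like $t$, and second derivatives at most like $t^2$.

Let $u$ be a Schwartz function. Choose a smooth compactly supported $\kappa$ equal to one near an interval containing all critical values. Write $u=u'+u''$ with $u'=\kappa(H)u$. This splitting commutes with the flow.

\textit{The outer part.} The function $u''$ is supported in an invariant region $\{H\ge E_1\}$ without critical points. By the Tarski--Seidenberg theorem (\cite{hor}, Appendix A.2), there is an $L$ such that in this region
\begin{equation*}
|\nabla H|\ge c(1+|\alpha|)^{-L},\qquad H-\min H\ge c(1+|\alpha|)^{1/L}.
\end{equation*}
The first inequality makes $X/|X|^2$, $Y$, $f$ and their derivatives polynomially bounded. By the second inequality and conservation of energy, each of $1+|\alpha|$ and $1+|\Phi_s\alpha|$ is bounded by a constant times a fixed power of the other. The formulas above then give
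\begin{equation}
|u''_t|_j\le C(1+t)^j,\qquad j=0,1,2,  \label{poly}
\end{equation}
where $C$ is bounded by a Schwartz seminorm of $u$. Lemma \ref{L2} with $\Lambda=2+t$ yields $\|\Op(u''_t)\|_1\le C(1+t)$.

\textit{The inner part in case (a).} Choose $\kappa$ so that $u'$ is supported in the chart (\ref{ell}). Then (\ref{poly}) for $u'$ follows by direct differentiation. Thus, for some Schwartz seminorm $\mathsf p$,
\begin{equation}
\|\Op(u_t)\|_1\le(1+t)\,\mathsf p(u).  \label{lin}
\end{equation}
Taking $u=W$ completes the proof of (a).

\textit{The inner part in case (b).} Now $u'$ is supported in a compact invariant set $S$. Let $\delta(\alpha)$ be the distance from $H(\alpha)$ to the set of critical values. It is constant on orbits. Nondegeneracy gives $|\nabla H|^2\ge c\delta$ on $S$, so (\ref{frame}) and (\ref{grad}) imply
\begin{equation}
|\nabla u'_t|\le C(1+t)/\delta .  \label{g1}
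\end{equation}

Each backward orbit in $S$ is an equilibrium, is closed, or tends to a saddle. In each case the Jacobian matrix $D\Phi_{-t}$ has exponential growth rate at most $\lambda$. Fix $0<\varepsilon<1$. Every point of $S$ then has a neighbourhood and a time $t_0>0$ such that $|D\Phi_{-t_0}|\le e^{(\lambda+\varepsilon)t_0}$ on that neighbourhood. A finite cover and the chain rule give
\begin{equation}
|\nabla u'_t|\le C_\varepsilon e^{(\lambda+\varepsilon)t}.  \label{g2}
\end{equation}

Multiply (\ref{g1}) raised to the power $1-\varepsilon$ by (\ref{g2}) raised to the power $1+\varepsilon$. By the Morse lemma, $\delta^{-1+\varepsilon}$ is integrable on $S$. Hence
\begin{equation*}
|u'_t|_1^2\le C_\varepsilon(1+t)\,e^{(1+\varepsilon)(\lambda+\varepsilon)t}.
\end{equation*}
Gronwall's inequality gives $|u'_t|_2\le Ce^{C_1t}$ for some $C_1$. Apply the logarithmic bound in (\ref{up}) with $\Lambda=2e^{C_1t}$. Since $\varepsilon$ is arbitrary, $\|\Op(u'_t)\|_1\le e^{\lambda t/2+o(t)}$, which completes the proof of (b).

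\section{}

This Appendix proves Theorem \ref{T3}. Put $b_j=W_{t_j}-W_\infty$ and $\hat B_j=\Op(b_j)$. Then $b_j\to0$ weakly and $\|\hat B_j\|_2^2\to P-P_\infty$. The integral of $W_t^2$ over $\{H>E\}$ is conserved, so
\begin{equation}
\sup_j\int_{|\alpha|>L}b_j^2\,d\mu\to0\qquad(L\to\infty).  \label{tight}
\end{equation}
We use repeatedly that $\|\hat A_-\|_2$ is the Hilbert--Schmidt distance from $\hat A$ to the positive operators, and is therefore 1-Lipschitz in $\hat A$.

\textit{Step 1: two consequences of (\ref{tight}).} On $L^2$ of a ball, the map $b\mapsto\Op(b)|\phi\rangle$ is Hilbert--Schmidt for each vector $|\phi\rangle$, because $\|\hat w(\alpha)\|=2^n$. The Fourier transform from $L^2$ of a ball to $L^2$ of a ball is also Hilbert--Schmidt. Such maps turn weak convergence into norm convergence. Together with (\ref{tight}) this shows that $\hat B_j|\phi\rangle\to0$ in norm, and that $\tilde b_j\to0$ in $L^2$ of every bounded set.

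\textit{Step 2: the spectrum of $\hat B_j$ becomes symmetric.} Let $\hat U=\mathrm{sign}\,\hat q_1$. The position kernel of $\hat B_j$ is
\begin{equation*}
K(x+y/2,\,x-y/2)=(2\pi)^{-n}\int b_j(x,p)\,e^{ip\cdot y}dp .
\end{equation*}
The kernel of $(\hat B_j+\hat U\hat B_j\hat U)/2$ is the restriction of $K$ to $|y_1|<2|x_1|$. This set lies in the union of $\{|x_1|>L\}$ and $\{|y_1|\le2L\}$. Plancherel's theorem gives
\begin{equation*}
\|\hat B_j+\hat U\hat B_j\hat U\|_2^2\le C\int_{|q_1|>L}b_j^2\,d\mu+C\int_{|\xi\cdot e|\le2L}|\tilde b_j|^2d\xi ,
\end{equation*}
where $e$ is the unit vector along $p_1$.

Passive rotations of the modes are unitarily implemented and take $e$ to any unit vector. So the same inequality holds for every $e$, with a corresponding unitary $\hat U_e$, and with the first term bounded uniformly by (\ref{tight}). The average of the second term over $e$ is at most
\begin{equation*}
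C\int\min\{1,L/|\xi|\}\,|\tilde b_j|^2d\xi ,
\end{equation*}
which tends to zero by Step 1. Letting $j\to\infty$ and then $L\to\infty$, we find unitaries $\hat U_j$ with $\|\hat B_j+\hat U_j\hat B_j\hat U_j\|_2\to0$. Therefore $\|(\hat B_j)_-\|_2-\|(\hat B_j)_+\|_2\to0$, and
\begin{equation*}
\Tr(\hat B_j)_-^2\to\tfrac12(P-P_\infty).
\end{equation*}

\textit{Step 3: decoupling.} Choose a finite-rank projector $\hat\Pi$ with $\|\hat R_\infty-\hat\Pi\hat R_\infty\hat\Pi\|_2<\varepsilon$. By Step 1, $\|\hat B_j\hat\Pi\|_2\to0$. Hence $\hat R(t_j)=\hat R_\infty+\hat B_j$ lies within $\varepsilon+o(1)$ of the direct sum
\begin{equation*}
\hat\Pi\hat R_\infty\hat\Pi\ \oplus\ (1-\hat\Pi)\hat B_j(1-\hat\Pi).
\end{equation*}
The two summands lie within $\varepsilon$ of $\hat R_\infty$ and within $o(1)$ of $\hat B_j$, respectively. Sums of squares of negative eigenvalues add over direct sums. Letting $\varepsilon\to0$ proves (\ref{half}).

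\section{}

This Appendix derives the exact rates.

\textit{Proof of Proposition \ref{P1}.} After a displacement the state is the vacuum and the Hamiltonian is $H(\alpha_0+\alpha)$. The Liouville equation gives
\begin{equation*}
\partial_tW_t|_{t=0}=FG,\qquad F=2i(\alpha\partial_\alpha-\alpha^*\partial_{\alpha^*})H(\alpha_0+\alpha).
\end{equation*}
Put $\hat A=\Op(FG)$. By (\ref{barg}),
\begin{equation*}
(\beta|\hat A|\gamma)=4\int F\,e^{-4(\alpha^*-\beta^*/2)(\alpha-\gamma/2)}d\mu
=e^{\partial_\alpha\partial_{\alpha^*}/4}F\,\Big|_{\alpha=\gamma/2,\ \alpha^*=\beta^*/2}.
\end{equation*}
The operator $\alpha\partial_\alpha-\alpha^*\partial_{\alpha^*}$ commutes with $\partial_\alpha\partial_{\alpha^*}$. Comparing coefficients shows that $\langle j|\hat A|k\rangle$ is given by the expression for $M_{jk}$ in (\ref{M}), for all $j,k\ge0$.

Thus $\hat A=|v\rangle\langle0|+|0\rangle\langle v|+M$ has finite rank, with $\langle0|v\rangle=0$. Conjugation by the unitary $\exp[-t(|v\rangle\langle0|-|0\rangle\langle v|)]$ turns $\hat\rho+t\hat A$ into $|0\rangle\langle0|\oplus tM$, up to $O(t^2)$ in trace norm. Negativity is Lipschitz in that norm, which proves the first claim. For the second, $\partial_t^2W_t=(X^2W)_t$ and $X^2W$ is a Schwartz function. Appendix C then gives $\|\hat R(t)-\hat\rho-t\hat A\|_1=O(t^2)$.

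\textit{Proof of Theorem \ref{T4}.} First let $W$ be a real finite combination of the functions $\alpha^me^{-b|\alpha|^2}$, with $b>0$ and $0\le m\le m_0$, and of their conjugates. The part with $m=0$ is stationary and contributes $O(1)$ to the trace norm. The flow replaces $b$ by $b-4imt$, and (\ref{barg}) gives
\begin{equation}
\langle k|\Op\big(\alpha^me^{-(b-4imt)|\alpha|^2}\big)|k+m\rangle=\Big(\frac2z\Big)^{m+1}\Big(\frac4z-1\Big)^k\sqrt{\frac{(k+m)!}{k!}},  \label{exact}
\end{equation}
where $z=2+b-4imt$. All other entries vanish. For $m\ge1$,
\begin{equation*}
\frac2z=\frac{i}{2mt}+O(t^{-2}),\qquad\log\Big(1-\frac4z\Big)=-\frac{i}{mt}-\frac{b}{4m^2t^2}+O(t^{-3}).
\end{equation*}
Put $v=k/(4t^2)$ and $y=k/t$. Then
\begin{equation}
R_{k,k+m}(t)=\frac{(-1)^k\,i^{m+1}}{2mt}\,w_m(v/m^2)\,e^{-iy/m}+r_{k,m}(t).  \label{entries}
\end{equation}
Both the entries and the leading terms are bounded by $Ct^{-1}e^{-cv}$. The errors are $o(1/t)$ at each fixed $v>0$, so $\sum_k|r_{k,m}|=o(t)$ by dominated convergence. The trace norm of a matrix is at most the sum of the moduli of its entries. These errors can therefore be dropped.

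Multiply the matrix on the left by the parity $(-1)^{\hat a^\dagger\hat a}$, which preserves the trace norm. As in Szeg\H{o}-type limit theorems, cut the index $k$ into blocks of a fixed large length $L$, and make the following changes.

(i) Delete the entries that link different blocks. This changes the trace norm by $O(t/L)$.

(ii) Freeze $v$ and $y$ within each block. They vary there by $O(L/t)$, so the change is $o(t)$.

(iii) Complete each block to a circulant by adding $O(m_0^2)$ corner entries. The change is again $O(t/L)$.

By (\ref{entries}) and Hermiticity of $\hat R$, the circulant has the symbol
\begin{equation*}
\frac1t\sum_{m\ge1}\frac{i^{m+1}}{2m}\Big[w_m(v/m^2)\,e^{i(m\vartheta-y/m)}-\mathrm{c.c.}\Big]=-\frac{g(v,y,\vartheta)}{t}.
\end{equation*}
Its singular values are $|g(v,y,2\pi j/L)|/t$, $j=1,\dots,L$. Replacing their sum by $L$ times the mean over $\vartheta$ costs $O(t/L)$ in total.

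The function $g$ is periodic in $y$ with period $2\pi\,m_0!$. As $v$ crosses any fixed interval, $y=4tv$ crosses a growing number of periods in steps $L/t\to0$. Summing over the blocks, and letting $t\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}
\frac{\|\Op(W_t)\|_1}{t}\to4\int_0^\infty\langle|g|\rangle\,dv .  \label{lim}
\end{equation}

The functions used above are dense in the real Schwartz space, since their derivatives in $b$ at $b=2$ span the Hermite functions. By (\ref{lin}), the left side of (\ref{lim}) is a seminorm in $W$ that is continuous uniformly for $t\ge1$. The right side is also a continuous seminorm, because
\begin{equation}
\int_0^\infty\langle|g|\rangle\,dv\le\sum_{m\ge1}m\int_0^\infty|w_m(s)|\,ds .  \label{sum}
\end{equation}
Hence (\ref{lim}) holds for every real Schwartz function, and $\|\hat R\|_1=1+2\NN$ gives (\ref{slope}).

\textit{The slope for a coherent state.} By a rotation we may take $\alpha_0=a\ge1$ real. Then
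\begin{equation*}
w_m(s)=2e^{-2(\sqrt s-a)^2}\,e^{-\sigma}I_m(\sigma),\qquad\sigma=4a\sqrt s .
\end{equation*}
The numbers $e^{-\sigma}I_m(\sigma)$, $m\in\mathbb Z$, form a symmetric probability distribution of variance $\sigma$. Thus $\sum_{m\ge1}m\,e^{-\sigma}I_m(\sigma)\le\sqrt\sigma/2$, and (\ref{sum}) gives $\mathcal C\le Ca^2$.

For the lower bound, a Fourier coefficient in $\vartheta$ gives $\langle|g|\rangle\ge w_m(v/m^2)/(2m)$ for each $m$. The windows $|\sqrt v/m-a|\le1/4$ with $1\le m\le a$ are disjoint. On each of them $\sigma\ge3m^2$ and $\sigma\le5a^2$, so the local central limit theorem gives $w_m\ge c/a$. The $m$th window therefore contributes at least $cm$ to $\mathcal C$. Summing over $m$ gives $\mathcal C\ge ca^2$.

\begin{thebibliography}{99}
\bibitem{polk} A. Polkovnikov, Ann. Phys. \textbf{325}, 1790 (2010).
\bibitem{muga} J. G. Muga and R. F. Snider, Europhys. Lett. \textbf{19}, 569 (1992).
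\bibitem{habib} S. Habib, K. Jacobs, H. Mabuchi, R. Ryne, K. Shizume and B. Sundaram, Phys. Rev. Lett. \textbf{88}, 040402 (2002).
\bibitem{bw1} A. J. Bracken and J. G. Wood, \textit{Non-positivity of Groenewold operators}, arXiv:quant-ph/0407052.
\bibitem{bw2} A. J. Bracken and J. G. Wood, \textit{Semiquantum versus semiclassical mechanics for simple nonlinear systems}, arXiv:quant-ph/0511227.
\bibitem{dp} N. C. Dias and J. N. Prata, \textit{Quantum mappings acting by coordinate transformations on Wigner distributions}, arXiv:1711.00563.
\bibitem{ksr} A. B. Klimov, I. Sainz and J. L. Romero, \textit{Truncated Wigner approximation as a non-positive Kraus map}, arXiv:2108.04189.
\bibitem{gh} K. Gr\"ochenig and C. Heil, Integral Equations Operator Theory \textbf{34}, 439 (1999).
\bibitem{toft} J. Toft, Bull. Sci. Math. \textbf{126}, 115 (2002).
\bibitem{ls} F. Luef and H. J. Samuelsen, \textit{Fourier restriction for Schatten class operators and functions on phase space}, arXiv:2407.16259.
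\bibitem{mv} M. Mishra and M. K. Vemuri, \textit{The Weyl transform of a compactly supported distribution}, arXiv:2409.16835.
\bibitem{bh} A. Beurling and H. Helson, Math. Scand. \textbf{1}, 120 (1953).
\bibitem{leb} V. Lebedev, \textit{Estimates in Beurling--Helson type theorems. Multidimensional case}, arXiv:1201.0403.
\bibitem{pb} A. K. Pattanayak and P. Brumer, \textit{Chaos and Lyapunov exponents in classical and quantal distribution dynamics}, arXiv:chao-dyn/9708003.
\bibitem{gb} J. Gong and P. Brumer, \textit{Chaos and quantum-classical correspondence via phase space distribution functions}, arXiv:quant-ph/0309214.
\bibitem{stein} E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, 1993).
\bibitem{moser} J. Moser, Comm. Pure Appl. Math. \textbf{9}, 673 (1956).
\bibitem{sm} C. L. Siegel and J. K. Moser, \textit{Lectures on Celestial Mechanics} (Springer, 1971).
\bibitem{hor} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators II} (Springer, 1983).
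\end{thebibliography}

\end{document}
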